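\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{theorema}{THEOREM}
\renewcommand{\thetheorema}{\Alph{theorema}}
\numberwithin{equation}{section}

\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\sC}{\mathsf{C}}

\begin{document}

\title[Monomial characters and fields of values]
{Monomial Characters with a Prescribed Field of Values}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hung, Navarro and Tiep have shown that, for any prime $p$, every
abelian number field is the field of values of an irreducible
character whose degree has a prescribed $p$-part, provided that this
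$p$-part is at least an explicit bound. We give a short,
self-contained proof. The character is induced from an explicit linear
character, and a single application of Mackey's formula shows both
that it is irreducible and that it has the required field of values.
\end{abstract}

\maketitle

\section{Introduction}

Fein and Gordon \cite{FG} showed that every abelian number field $F$
is the field of values $\QQ(\chi)$ of an irreducible complex character
$\chi$ of some finite group. The degree of $\chi$, however, cannot be
chosen freely. It follows from work of Isaacs, Liebeck, Navarro and
Tiep \cite{ILNT}, for example, that $\QQ(\sqrt{-5})$ never arises from
an irreducible character of odd degree, and Navarro and Tiep \cite{NT}
went on to determine all the fields that do. One is thus led to ask
which powers of a prime $p$ can be the $p$-part of $\chi(1)$ when
$\QQ(\chi)=F$.

The purpose of this note is to give a simple proof of the existence
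theorem of Hung, Navarro and Tiep \cite[Theorem~A]{HNT} on this
question. We write $\QQ_n$ for the $n$-th cyclotomic field, $c(F)$ for
the least $n$ with $F\subseteq\QQ_n$, and $\nu_p$ for the $p$-adic
valuation.

\begin{theorema}[Hung--Navarro--Tiep]\label{thm:A}
Fix a prime $p$ and an abelian number field $F$, and let $p^a$ be the
$p$-part of $c(F)$. If $b$ is an integer with
$b\ge\nu_p([F\QQ_{p^a}:F])$, then some finite group has an irreducible
character $\chi$ with $\QQ(\chi)=F$ and $\nu_p(\chi(1))=b$.
\end{theorema}

The bound on $b$ is conjectured in \cite{HNT} to be necessary as well,
and this is proved there for $p$-solvable groups and for several other
families; see also \cite{ZL}. We do not consider the conjecture here.

The original proof of Theorem~\ref{thm:A} has three stages. It starts
from the case $b=0$, which is \cite[Theorem~B2]{NT}, to obtain a
character of $p'$-degree with field $F\QQ_{p^a}$. It then descends to
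$F$ by means of a wreath product, identifying the new field with the
help of a lemma of Cram \cite{Cram}. Finally, it adjusts the degree by
tensoring with a rational character of another group. We use none of
these results. In their place we prove the following.

\begin{theorema}\label{thm:B}
Let $n=p^em$, where $p$ is a prime not dividing $m$ and $e\ge0$, and
let $F$ be any subfield of $\QQ_n$. Then there are a finite group $G$
and a monomial character $\chi\in\Irr(G)$ such that
\[
\QQ(\chi)=F\quad\text{and}\quad
\chi(1)=[F\QQ_{p^e}:F]\cdot f,\quad\text{where } f\equiv1\pmod p.
\]
\end{theorema}

Here $n$ need not be the conductor of $F$, and Theorem~\ref{thm:A}
follows by letting $e$ vary. In particular, the case $b=0$ is reproved
along with the others, and the character can always be taken to be
monomial. Besides the Galois theory of cyclotomic fields, the proof
needs only Mackey's formula and the Bruhat decomposition of
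$\GL_k(q)$.

The parts from which $G$ is built are not new. For $m=1$ our character
comes from the semidirect product $\sC_n\rtimes\Gal(\QQ_n/F)$, the
familiar way of proving the theorem of Fein and Gordon (see also
\cite[Theorem~2.2]{NT}). For $e=0$ it is a principal series character
of $\GL_k(q)$, whose irreducibility is classical \cite{Green}. Wreath
products were used to cut down a field of values in
\cite[Theorem~3.3]{NT} and \cite[Theorem~2.6]{HNT}. To the best of our
recollection, the idea of keeping the degree prime to $p$ by using
linear groups in characteristic $p$ should also be credited to
\cite{NT}. Our contribution is to merge these steps. We index the
basis of the underlying vector space by $\Gal(\QQ_n/F)$ itself, and
the whole verification then comes down to asking whether
multiplication by a given unit modulo $n$ permutes that basis.

We prove Theorem~\ref{thm:B} in Section~\ref{sec:B} and deduce
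Theorem~\ref{thm:A} from it in Section~\ref{sec:A}.

\section{Theorem \ref{thm:B}}\label{sec:B}

For characters we use the notation of \cite{Isaacs}. The two textbook
facts that we need are as follows.

\begin{lem}[Mackey]\label{lem:mackey}
Let $\alpha$ and $\beta$ be linear characters of a subgroup $K$ of a
finite group $G$, and let $W$ be a set of representatives for the
$(K,K)$-double cosets in $G$. Then $[\alpha^G,\beta^G]$ is the number
of $w\in W$ such that
\[
\alpha(wxw^{-1})=\beta(x)\quad\text{for all } x\in K\cap w^{-1}Kw.
\]
\end{lem}

\begin{proof}
Combine Mackey's formula \cite[\S7.3]{Serre} with Frobenius
reciprocity.
\end{proof}

\begin{lem}[Bruhat]\label{lem:bruhat}
Let $B_k$ be the group of upper triangular matrices in $\GL_k(q)$. The
permutation matrices form a set of representatives for the
$(B_k,B_k)$-double cosets in $\GL_k(q)$, and
$[\GL_k(q):B_k]\equiv1\pmod q$.
\end{lem}

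\begin{proof}
The first assertion is Gaussian elimination; see \cite[\S4]{AB}. The
index is $\prod_{i=1}^k(1+q+\dots+q^{i-1})$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Identify $\Gal(\QQ_n/\QQ)$ with $(\ZZ/n\ZZ)^\times$, so that $s$
corresponds to the automorphism $\sigma_s$ raising each $n$-th root of
unity to its $s$-th power. Write $\bar s$ for the residue of $s$
modulo $p^e$, and put
\[
H:=\Gal(\QQ_n/F),\qquad
U:=\{\bar h\mid h\in H\}\le(\ZZ/p^e\ZZ)^\times.
\]
The kernel of $H\to U$ is $\Gal(\QQ_n/F\QQ_{p^e})$, so
$|U|=[F\QQ_{p^e}:F]$. Let $k$ be the order of this kernel. As
$p\nmid m$, we can choose a power $q>1$ of $p$ with $m\mid q-1$, and
then a linear character $\omega$ of $\FF_q^\times$ of order $m$.

\smallskip
(a) \emph{The group.} Let $V$ be the $\FF_q$-space with basis
$\{v_h\mid h\in H\}$. It is the direct sum of the $k$-dimensional
subspaces $V_u:=\langle v_h\mid \bar h=u\rangle$ for $u\in U$. Let
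$M\cong\GL_k(q)\wr U$ be the group of those $g\in\GL(V)$ for which
there is $\pi(g)\in U$ with
\[
gV_u=V_{\pi(g)u}\quad\text{for all } u\in U.
\]
Then $\pi:M\to U$ is a surjective homomorphism with kernel
$L:=\prod_{u}\GL(V_u)$. Let $Z$ be the group of complex $p^e$-th roots
of unity, and set
\[
G:=Z\rtimes M,\quad\text{where } gzg^{-1}=z^{\pi(g)}
\text{ for } g\in M,\ z\in Z.
\]

\smallskip
(b) \emph{The character.} Order the basis of each $V_u$ in any way,
and let $B\le L$ be the product of the corresponding upper triangular
groups. For $t\in B$, let $t_h$ be the diagonal entry of $t$ at $v_h$.
Since $L$ centralizes $Z$, we have a subgroup $K:=Z\times B$ of $G$.
Define a linear character $\lambda$ of $K$ by
\[
\lambda(z,t):=z\prod_{h\in H}\omega(t_h)^h,
\]
and let $\chi:=\lambda^G$. By Lemma~\ref{lem:bruhat},
\[
\chi(1)=[M:L]\,[L:B]=[F\QQ_{p^e}:F]\cdot f,\quad\text{where }
f:=[L:B]\equiv1\pmod p.
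\]
The values of $\lambda$ are $n$-th roots of unity. Hence
$\QQ(\chi)\subseteq\QQ_n$, and $\chi^{\sigma_s}=(\lambda^s)^G$ for
every $s\in(\ZZ/n\ZZ)^\times$.

\smallskip
(c) \emph{The double cosets.} Let $W$ be the group of permutation
matrices in $M$. For $w\in W$ we write $wv_h=v_{w(h)}$, so that
\begin{equation}\label{eq:block}
\overline{w(h)}=\pi(w)\bar h\quad\text{for all } h\in H.
\end{equation}
By Lemma~\ref{lem:bruhat}, $L$ is the disjoint union of the sets $BwB$
with $w\in W\cap L$. Every coset of $L$ in $M$ contains an element
$y\in W$ that carries the ordered basis of each $V_u$ to the ordered
basis of $V_{\pi(y)u}$. Such a $y$ normalizes $B$, so $Ly$ is the
disjoint union of the sets $BwyB$ with $w\in W\cap L$. Thus $W$ is a
set of representatives for the $(B,B)$-double cosets in $M$, and hence
for the $(K,K)$-double cosets in $G=Z\rtimes M$.

\smallskip
(d) \emph{Irreducibility and the field of values.} Fix
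$s\in(\ZZ/n\ZZ)^\times$. Let $w\in W$ and
$x=(z,t)\in K\cap w^{-1}Kw$. The diagonal entry of $wtw^{-1}$ at
$v_{w(h)}$ is $t_h$, so
\[
\lambda(wxw^{-1})=z^{\pi(w)}\prod_{h\in H}\omega(t_h)^{w(h)},
\qquad
\lambda^s(x)=z^{\bar s}\prod_{h\in H}\omega(t_h)^{sh}.
\]
Now $K\cap w^{-1}Kw$ contains $Z$ and all invertible diagonal
matrices, so $z$ and the $t_h$ can be chosen independently. The two
expressions therefore agree for all $x$ if and only if
\[
\pi(w)=\bar s\quad\text{and}\quad
w(h)\equiv sh\pmod m\ \text{ for all } h\in H.
\]
By \eqref{eq:block} and the Chinese remainder theorem, this says
exactly that $w(h)=sh$ for all $h\in H$. If $s\notin H$, there is no
such $w$. If $s\in H$, there is exactly one, since the map
$v_h\mapsto v_{sh}$ sends $V_u$ to $V_{\bar su}$ and so lies in $W$.
Lemma~\ref{lem:mackey} now gives
\[
[\chi,\chi^{\sigma_s}]=
\begin{cases}
1&\text{if } s\in H,\\
0&\text{if } s\notin H.
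\end{cases}
\]
Taking $s=1$, we see that $\chi$ is irreducible, and so are its Galois
conjugates. The same formula then shows that $\sigma_s$ fixes $\chi$
if and only if $s\in H$. Hence $\QQ(\chi)$ is the fixed field of $H$,
which is $F$.
\end{proof}

\section{Theorem \ref{thm:A}}\label{sec:A}

It only remains to choose $e$. We restate Theorem~\ref{thm:A} with the
extra information that the construction provides.

\begin{thm}
Let $F$ be an abelian number field, and write $c(F)=p^am$, where $p$
is a prime not dividing $m$. Each integer
$b\ge\nu_p([F\QQ_{p^a}:F])$ equals $\nu_p(\chi(1))$ for some monomial
irreducible character $\chi$ of a finite group with $\QQ(\chi)=F$.
\end{thm}

\begin{proof}
For $e\ge a$, put $d_e:=\nu_p([F\QQ_{p^e}:F])$. Since
$[F\QQ_{p^{e+1}}:F\QQ_{p^e}]\le p$, we have $d_{e+1}-d_e\in\{0,1\}$.
Since $p^{e-1}$ divides $[F\QQ_{p^e}:\QQ]$ for $e\ge1$, the $d_e$ are
unbounded. As $b\ge d_a$, it follows that $d_e=b$ for some $e\ge a$.
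Now $F\subseteq\QQ_{p^em}$, and Theorem~\ref{thm:B} with $n=p^em$
gives the required character.
\end{proof}

As an illustration, take $p=2$ and $F=\QQ(\sqrt{-5})$. With $n=20$ we
have $H=\{1,3,7,9\}$ and $|U|=k=2$, and we may take $q=16$. Then
$G=\sC_4\rtimes(\GL_2(16)\wr\sC_2)$ and $\chi(1)=2\cdot17^2$. No
solvable group could replace $G$. Indeed, Cram proved that
$[\QQ_{c(F)}:F]$ divides the degree of every irreducible character of
a solvable group with field of values $F$ \cite[Theorem~0.1]{Cram},
and here this index is $4$. So non-solvable groups cannot be avoided
in Theorem~\ref{thm:A}.

\end{document}
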